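\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\noindent\textbf{Proof:}}{\hfill$\square$\par\medskip}
\newcommand{\cf}{\operatorname{cf}}

\title{Finding a Maximum Crossing Family in a Planar Point Set is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A crossing family of a planar point set is a set of pairwise crossing segments whose endpoints belong to the point set. Crossing families have been studied since 1991, and every $n$-point set in general position is now known to have one of linear size. We determine the complexity of finding a largest one.
\begin{itemize}
\item We prove that the problem is NP-hard for integer points in general position. It stays NP-hard when a line separates the points into a red half and a blue half and every segment must join the two halves.
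\item We show that for every fixed $\epsilon>0$, it is NP-hard to approximate the size of a largest crossing family within an additive error of $n^{1-\epsilon}$.
\item Our reduction builds on the sail configurations that Keil and Mondal used for cliques of upward rays. In a point set the segments are not prescribed, and pairing the points differently can remove the obstructions that a sail encodes. We describe all sails by one cubic identity, and surround each ray with rows of points that make a different pairing unprofitable.
\end{itemize}
\end{abstract}

\section{Introduction}
Let $P$ be a set of $n$ points in the plane in \emph{general position}, i.e., with no three on a line. Two segments or rays \emph{cross} if they share exactly one point and that point is interior to both. A \emph{crossing family} of $P$ is a set of pairwise crossing segments with endpoints in $P$, and $\cf(P)$ denotes the size of a largest one. Thus $\cf(P)$ is the clique number of the crossing graph of all $\binom n2$ segments spanned by $P$. In this paper we study the problem of computing $\cf(P)$.

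\smallskip
\noindent
{\bf Extremal Bounds for Crossing Families.} Aronov, Erd\H{o}s, Goddard, Kleitman, Klugerman, Pach and Schulman~\cite{aronov} introduced crossing families in 1991 and proved that $\cf(P)=\Omega(\sqrt n)$. This bound stood until STOC 2019, when Pach, Rubin and Tardos~\cite{prt} raised it to $n^{1-o(1)}$. In 2026, Gehrunger~\cite{gehrunger} proved that $\cf(P)=\Omega(n)$; see also the subsequent work of Orthaber and Schnider~\cite{os}. In the other direction, some point sets satisfy $\cf(P)\le 8\lceil n/41\rceil$~\cite{aichholzer}. These results concern the worst point set and do not determine the optimum of a given one.

\smallskip
\noindent
{\bf Algorithms for Point Sets.} A crossing family is \emph{perfect} if it uses every point. Pach and Solymosi~\cite{ps} showed that a set of $2k$ points has a perfect crossing family if and only if it has exactly $k$ halving lines, and they obtained an $O(k\log k)$-time algorithm for this case. For the general problem we know of neither a polynomial-time algorithm nor a hardness result. A different crossing problem on all segments of a point set, namely two-coloring them to minimize the monochromatic crossings, was recently shown to be NP-hard~\cite{zly}.

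\smallskip
\noindent
{\bf Cliques among Prescribed Segments.} The work closest to ours concerns inputs in which the segments are given. Cabello, Cardinal and Langerman~\cite{ccl} proved that finding a maximum clique is NP-hard for rays, by representing the complement of an even subdivision of a planar graph. Keil and Mondal~\cite{km} obtained such a representation with upward rays. They arrange the rays in levels called \emph{sails}. Each ray starts just beyond the lines of its neighbors in the previous sail, so it misses these rays and crosses all other earlier ones.

Neither result carries over to point sets simply by taking the endpoints. In such a construction a ray misses its neighbor only narrowly. If the points may be paired freely, then one can discard a point and give each later point the partner of its successor. This costs one segment and can repair many missing crossings at once.

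\smallskip
\noindent
{\bf Contributions.} We prove that computing $\cf(P)$ is NP-hard, even up to an additive error of $n^{1-\epsilon}$. The exponent cannot be raised to $1$, because $0\le \cf(P)\le n/2$.

From~\cite{ccl,km} we take the use of even subdivisions and the level-by-level placement of rays. We need a sail with an additional property: between any two consecutive directions there must be room for a line that crosses every ray. We obtain it from the classical fact that three points of the cubic $y=x^3$ are collinear exactly when their $x$-coordinates sum to zero. The resulting formulas also give coordinates with polynomially many bits, which the construction in~\cite{km} does not provide.

The main new step is to place a long row of points on each of these lines. The segments leaving one row cannot have directions on both sides of the direction of the row. Each row therefore stops the change of partners described above.

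The table below places our results next to the known ones.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Problem & Exact solution & Additive error $n^{1-\epsilon}$\\ \hline
Prescribed rays or segments & NP-hard \cite{ccl,km} & \\ \hline
Point set, perfect family & Poly-time \cite{ps} & \\ \hline
Point set, maximum family & NP-hard -- Th.~\ref{thm:hard} & NP-hard -- Th.~\ref{thm:approx}\\ \hline
Two sets separated by a line & NP-hard -- Cor.~\ref{cor:variants} & NP-hard -- Cor.~\ref{cor:variants}\\ \hline
\end{tabular}
\end{table}

\section{Upward Ray Representations with Guard Lines}\label{sec:sail}

In this section we represent the complement of an even subdivision of a planar graph by upward rays, together with the lines that will later carry the rows. We first draw the subdivision on the grid, and then turn each diagonal of the grid into a sail.

Several parameters will be chosen sufficiently large or sufficiently small. The following remark, which is a consequence of Cauchy's bound on roots, keeps all of these choices efficient.

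\begin{remark}\label{rem:cauchy}
Given a list of nonzero univariate polynomials with rational coefficients, one can compute in polynomial time an integer $K$ such that none of them has a root in $(0,1/K]$ or in $[K,\infty)$.
\end{remark}

\subsection{Even Subdivisions on the Grid}

Let $\alpha(G)$ denote the independence number of a graph $G$. An \emph{even subdivision} of $G$ is obtained by inserting an even number of new vertices into each edge. We rely on three known results.

\begin{lemma}[Garey and Johnson~\cite{gj}]\label{lem:gj}
Computing $\alpha(G)$ is NP-hard for planar graphs of maximum degree three.
\end{lemma}

\begin{lemma}[Valiant~\cite{valiant}; see also~\cite{tt}]\label{lem:grid}
A planar graph of maximum degree four can be drawn in polynomial time on a grid of polynomial size, so that the vertices are grid points and the edges are grid paths that meet only at common end vertices.
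\end{lemma}

\begin{lemma}[Poljak~\cite{poljak}; see also~\cite{ccl}]\label{lem:even}
If $H$ is an even subdivision of $G$, then $\alpha(H)=\alpha(G)+(|V(H)|-|V(G)|)/2$.
\end{lemma}

Let $G$ be a planar graph of maximum degree three with at least one edge. Draw $G$ as in Lemma~\ref{lem:grid} with nonnegative coordinates, and scale the drawing by two. Let $Z$ be the set of integer points on the scaled drawing. Call two points of $Z$ \emph{neighbors} if their distance is one. Because of the scaling, the neighbor graph is a subdivision of $G$ with an odd number of new vertices on each edge. On each edge of $G$, choose one point of $Z$ that has an odd coordinate, and call it a \emph{split point}.

The \emph{level} of a point $(x,y)\in Z$ is $x+y$, and its \emph{position} is $16(x-y)$. Positions in the same level differ by at least $32$. For points in consecutive levels, the positions differ by $16$ if the points are neighbors, and by at least $48$ otherwise. A neighbor of $z$ in the previous level is a \emph{parent} of $z$. A split point has exactly two neighbors, one in the previous level and one in the next.

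We now define a graph $H$. Its vertices are the points of $Z$ and one additional vertex $z^*$ for each split point $z$. If $z$ is not split, then we write $z^*=z$. The edges of $H$ are $zz^*$ for each split point $z$, and $zw^*$ for each $z\in Z$ and each parent $w$ of $z$. This inserts one more vertex into every edge of $G$, and hence $H$ is an even subdivision of $G$.

\subsection{Computing a Guarded Representation of $\overline{H}$}

We say that a line or an upward ray has \emph{tilt} $s$ if its direction is $(s,1)$. We write $\rho(q,s)=\{q+\tau(s,1):\tau\ge0\}$ for the upward ray with origin $q$ and tilt $s$. The lines of tilt $s$ are the level sets of the function
\[
f_s(x,y)=sy-x .
\]

\begin{lemma}\label{lem:cross}
Let $s\ne s'$. The point $q+\tau(s,1)$ lies on the line of tilt $s'$ through $q'$ if and only if $\tau=\big(f_{s'}(q')-f_{s'}(q)\big)/(s'-s)$. If $s<s'$, then $\rho(q,s)$ and $\rho(q',s')$ intersect if and only if
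\[
f_s(q)\le f_s(q')\quad\text{and}\quad f_{s'}(q)\le f_{s'}(q'),
\]
and they cross if and only if both inequalities are strict.
\end{lemma}
\begin{proof}
The first claim holds because $f_{s'}(q+\tau(s,1))=f_{s'}(q)+\tau(s'-s)$. The second follows by applying the first to each of the two rays.
\end{proof}

For real numbers $t$ and $\kappa$, let $q(t,\kappa)=(t\kappa-t^3/4,\ 3t^2/4+\kappa)$. Expanding both sides shows that for every $s$,
\begin{equation}\label{eq:cubic}
s^3-f_s\big(q(t,\kappa)\big)=(s-t)\big((s+t/2)^2-\kappa\big).
\end{equation}
This identity describes the sails. Consider the lines $\{f_s=s^3\}$, one for each tilt $s$. By~\eqref{eq:cubic} and Lemma~\ref{lem:cross}, the ray $\rho(q(t,\kappa),t)$ lies on the line with $s=t$, and it misses another of these lines exactly when $(s+t/2)^2<\kappa$. A ray can thus avoid a short range of tilts around $-t/2$ and meet all the others. We accordingly give level $i$ tilts close to $(-2)^iT$, where $T$ is a large integer. The split points need a slight rotation of some rays, which we describe next.

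\subsubsection{Construction of the Lines}

For integers $i\ge0$, $a$ and $b$, define
\[
Q(i,a)=q\big((-2)^i(T+a),\ 256\cdot4^i\big),
\]
and let $L(i,a,b)$ be the line through $Q(i,a)$ with tilt $(-2)^i(T+b)$. Every vertex $v$ of $H$ receives a line $L(v)$ and two \emph{guard lines}. For a point $z\in Z$ with level $i$ and position $p$, these lines are the $L(i,a,b)$ with the following pairs $(a,b)$.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Vertex $v$ & $L(v)$ & Guard lines of $v$\\ \hline
$z$, if $z$ is not split & $(p,\,p)$ & $(p-1,\,p-2)$ and $(p+2,\,p+1)$\\
$z$, if $z$ is split & $(p,\,p-8)$ & $(p-1,\,p-9)$ and $(p+2,\,p-7)$\\
$z^*$, if $z$ is split & $(p-4,\,p-4)$ & $(p+2,\,p-5)$ and $(p+2,\,p-3)$\\ \hline
\end{tabular}
\end{center}

The tilt of $L(v)$ lies strictly between the tilts of the two guard lines of $v$. We call the closed interval bounded by these two tilts the \emph{range} of $v$. Within a level, the ranges are pairwise disjoint by the table. Ranges in different levels are disjoint once $T$ is large.

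\subsubsection{Construction of the Rays}

For $z\in Z$ with level $i$ and position $p$, let $R_z$ be the upward ray on $L(z)$ with origin $Q(i,p)$. The next lemma is proved in Appendix~\ref{app:sail}, by comparing leading terms in $T$.

\begin{lemma}\label{lem:sail}
One can compute in polynomial time a value of $T$ for which the ranges are pairwise disjoint and the following holds. Let $z\in Z$, and let $L\ne L(z)$ be one of the constructed lines. If $L=L(w^*)$, where $w=z$ or $w$ is a parent of $z$, then $R_z$ is disjoint from $L$. Otherwise, $R_z$ crosses $L$.
\end{lemma}

For a split point $z$, let $R_{z^*}$ be an upward ray on $L(z^*)$ whose origin lies below all intersection points of the constructed lines. This ray crosses every other constructed line. Two rays cross when each crosses the line of the other, and they are disjoint when one of them misses the line of the other. The exceptions in Lemma~\ref{lem:sail} are exactly the edges of $H$. We have therefore proved the following theorem.

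\begin{theorem}\label{thm:guarded}
Given a planar graph $G$ of maximum degree three with at least one edge, one can compute in polynomial time an even subdivision $H$ of $G$ with vertices $1,\dots,h$, rays $R_v=\rho(q_v,s_v)$ for $1\le v\le h$, and lines $\Gamma_1,\dots,\Gamma_{2h}$ with tilts $\varphi_1<\dots<\varphi_{2h}$, all with rational data, such that the following hold.
\begin{enumerate}
\item[(S1)] For every $v$, we have $\varphi_{2v-1}<s_v<\varphi_{2v}$.
\item[(S2)] Two rays $R_v$ and $R_w$ are disjoint if $vw\in E(H)$, and they cross otherwise.
\item[(S3)] Every ray $R_v$ crosses every line $\Gamma_g$.
\end{enumerate}
\end{theorem}

\section{NP-Hardness for Crossing Families}\label{sec:points}

In this section we convert the representation of Theorem~\ref{thm:guarded} into a point set. We first construct a set $A$ of origins and a set $\Theta$ of tilts, where any origin may be paired with any tilt. We show that the best pairing corresponds to a maximum independent set of $H$. A projective transformation then turns the tilts into points.

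The construction has an integer parameter $W\ge1$, given in unary. The value $W=1$ suffices for NP-hardness, and larger values are used in Section~\ref{sec:approx}. Note that $h\ge2$. We set
\[
m=hW,\qquad r=9m,\qquad N=2hr+m .
\]

\subsection{Construction of the Origins and the Tilts}

Let $Y$ be a large number and let $\delta>0$ be a small number. For each line $\Gamma_g$, we define a \emph{guard row} $A_g$ of $r$ points on $\Gamma_g$. Their $y$-coordinates are
\[
-Y-k \quad\text{if } 1<g<2h,\qquad\qquad -Y-r-k\quad\text{if } g\in\{1,2h\},
\]
for $k=1,\dots,r$. The first and the last guard rows are thus lower than all the others. We also define a set $\Theta_g$ of $r$ tilts, which consists of the numbers $\varphi_g+k\delta$ if $g$ is odd and $\varphi_g-k\delta$ if $g$ is even, for $k=1,\dots,r$.

For each vertex $v$, we define a \emph{vertex row} and a set of tilts by
\[
M_v=\{q_v+k\delta(s_v,1): 1\le k\le W\},\qquad \Theta'_v=\{s_v+k\delta:1\le k\le W\}.
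\]
Let $A$ be the union of all rows, and let $\Theta$ be the union of all these sets of tilts. Each has $N$ elements. The \emph{block} of $v$ is the set $A_{2v-1}\cup M_v\cup A_{2v}$. The properties that we need are listed in the next lemma, whose proof is in Appendix~\ref{app:param}.

\begin{lemma}\label{lem:param}
One can compute $Y$ and $\delta$ in polynomial time so that the following hold.
\begin{enumerate}
\item[(P1)] The tilts of $\Theta$ in $[\varphi_{2v-1},\varphi_{2v}]$ are those of $\Theta_{2v-1}$, $\Theta'_v$ and $\Theta_{2v}$. They appear in this order and lie in the interior of the interval.
\item[(P2)] If $u\in A_g$, $u'\in A_{g'}$ and $g<g'$, then $f_s(u)<f_s(u')$ for all $s\in[\varphi_1,\varphi_{2h}]$.
\item[(P3)] Let $u\in A_g$ and $a\in M_v$. If $\varphi_g<s_v$, then $f_s(u)<f_s(a)$ for all $s\ge\varphi_g-r\delta$. If $\varphi_g>s_v$, then $f_s(u)>f_s(a)$ for all $s\le\varphi_g+r\delta$.
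\item[(P4)] Let $v\ne w$. A ray with origin in $M_v$ and tilt in $\Theta'_v$, and a ray with origin in $M_w$ and tilt in $\Theta'_w$, are disjoint if $vw\in E(H)$ and cross otherwise.
\end{enumerate}
\end{lemma}

The following property of collinear origins is what makes the guard rows work.

\begin{lemma}\label{lem:row}
Let $X$ be a finite set of points on a line of tilt $\varphi$.
\begin{enumerate}
\item[(a)] If $u,u'\in X$ are distinct and $s<\varphi<s'$, then $\rho(u,s)$ and $\rho(u',s')$ are disjoint.
\item[(b)] Any $|X|$ distinct tilts that lie strictly on one side of $\varphi$ can be assigned to the points of $X$ so that the resulting rays pairwise cross.
\end{enumerate}
\end{lemma}
\begin{proof}
If $u,u'\in X$ have $y$-coordinates $y$ and $y'$, then $f_s(u)-f_s(u')=(s-\varphi)(y-y')$. Hence $f_s$ orders $X$ in one way for all $s>\varphi$, and in the opposite way for all $s<\varphi$. In (a), one of the two inequalities of Lemma~\ref{lem:cross} therefore fails. In (b), assign the tilts in increasing order along their common order of $X$. Both inequalities are then strict for every pair.
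\end{proof}

\subsection{Size of the Best Pairing}

An \emph{admissible family} is a set of pairwise intersecting objects in which no point of $A$ and no tilt of $\Theta$ is used twice. Here an object is either a ray $\rho(a,\theta)$ with $a\in A$ and $\theta\in\Theta$, or a segment joining two points of $A$. We have to allow such segments because a crossing family may join any two input points.

\begin{lemma}\label{lem:lower}
There is an admissible family of $2hr+W\alpha(H)$ pairwise crossing rays.
\end{lemma}
\begin{proof}
Let $I$ be a maximum independent set of $H$. Using Lemma~\ref{lem:row}(b), pair $A_g$ with $\Theta_g$ for every $g$, and pair $M_v$ with $\Theta'_v$ for every $v\in I$. Rays from the same row cross by that lemma. Rays from two vertex rows cross by (P4). Rays from two guard rows cross by (P1), (P2) and Lemma~\ref{lem:cross}. A ray from a guard row and a ray from a vertex row cross by (P1), (P3) and Lemma~\ref{lem:cross}.
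\end{proof}

For the upper bound, we fix an admissible family $F$ with $|F|\ge N-m$. If $F$ has $d$ segments, then it uses $|F|+d\le N$ points, so $d\le m$. Hence $F$ has at least $N-2m$ rays. In particular, at most $2m$ tilts are unused, and at most $2m$ points of $A$ are not origins of rays of $F$.

We say that one ray \emph{precedes} another if it has the smaller tilt. Lemma~\ref{lem:cross} gives the following rule for two rays of $F$.
\begin{quote}
($*$) If $f_s(a)<f_s(a')$, where $s$ is the tilt of either ray, then the ray with origin $a$ precedes the ray with origin $a'$.
\end{quote}
We first show that no guard row can move far from its own tilts.

\begin{lemma}\label{lem:pin}
For every $g$, some ray of $F$ has its origin in $A_g$ and its tilt in $\Theta_g$. Moreover, all rays of $F$ from $A_g$ have tilt larger than $\varphi_g$ if $g$ is odd, and smaller than $\varphi_g$ if $g$ is even.
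\end{lemma}
\begin{proof}
Number the tilts of $\Theta$ from $1$ to $N$ in increasing order. By (P2) and ($*$), rays from different guard rows appear in the order of their rows.

A ray from a guard row before $A_g$ can be preceded only by rays from such rows and by rays from vertex rows. At most $2m$ tilts are unused, so its tilt has number at most $(g-1)r+3m$. A ray from a guard row after $A_g$ is preceded by all rays from $A_1,\dots,A_g$. There are at least $gr-2m$ of these, so its tilt has number larger than $gr-2m$.

Consider the tilts with numbers $(g-1)r+3m+1,\dots,gr-2m$. There are $r-5m=4m$ of them, and no guard row other than $A_g$ uses one. By (P1), the tilts of $\Theta_g$ have the numbers $(g-1)r+c+1,\dots,gr+c$ for some $c$ with $0\le c\le m$. Hence all $4m$ tilts belong to $\Theta_g$. At most $2m$ of them are unused and at most $m$ are used by vertex rows, so one of them is used by $A_g$.

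No tilt of $\Theta$ equals $\varphi_g$. The second claim now follows from Lemma~\ref{lem:row}(a).
\end{proof}

\begin{lemma}\label{lem:nosegment}
The family $F$ contains only rays.
\end{lemma}
\begin{proof}
Suppose that $F$ contains a segment $e$. By Lemma~\ref{lem:pin}, $F$ contains a ray $\rho(u,\theta)$ with $u\in A_1$ and $\theta\in\Theta_1$. The function $f_\theta$ is constant on this ray. By (P2) and (P3), it is strictly larger at every point of $A\setminus A_1$. Since $e$ meets the ray, one endpoint of $e$ is in $A_1$. In the same way, one endpoint of $e$ is in $A_{2h}$. Thus $e$ lies strictly below the line $y=-Y-r$.

By Lemma~\ref{lem:pin}, $F$ also contains a ray from $A_2$. Since $2<2h$, this ray has no point below that line. It misses $e$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:upper}
Every admissible family has at most $2hr+W\alpha(H)$ objects.
\end{lemma}
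\begin{proof}
Since $N-m=2hr$, it suffices to consider the family $F$ fixed above. By Lemma~\ref{lem:nosegment}, $|F|$ is the number of points of $A$ that are used. Call a vertex $v$ \emph{intact} if fewer than $W$ points of its block are unused. We claim that for every intact $v$, some ray of $F$ has its origin in $M_v$ and its tilt in $\Theta'_v$.

Let $d_1$, $d_2$ and $d_3$ be the numbers of unused points in $A_{2v-1}$, $M_v$ and $A_{2v}$, so that $d_1+d_2+d_3<W$. By Lemma~\ref{lem:pin}, the rays from $A_{2v-1}$ have tilts larger than $\varphi_{2v-1}$, and the rays from $A_{2v}$ have tilts smaller than $\varphi_{2v}$. Apply (P3) at these tilts. By ($*$), every ray from $A_{2v-1}$ precedes every ray from $M_v$, and every ray from $M_v$ precedes every ray from $A_{2v}$. All three rows are used, so by (P1) all rays of the block have tilts in $\Theta_{2v-1}\cup\Theta'_v\cup\Theta_{2v}$.

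If a ray from $M_v$ has its tilt in $\Theta_{2v-1}$, then so do the $r-d_1$ rays from $A_{2v-1}$, which precede it. Hence at most $d_1$ rays from $M_v$ have tilts in $\Theta_{2v-1}$. Similarly, at most $d_3$ have tilts in $\Theta_{2v}$. There are $W-d_2>d_1+d_3$ rays from $M_v$, and the claim follows.

By the claim and (P4), the intact vertices form an independent set of $H$. So at least $h-\alpha(H)$ blocks have $W$ or more unused points each. This gives $|F|\le N-W(h-\alpha(H))=2hr+W\alpha(H)$.
\end{proof}

\subsection{Transforming the Tilts into Points}\label{sec:transform}

We use the projective correspondence between upward rays and grounded segments~\cite{cfmtv}. Choose $y_0$ smaller than every $y$-coordinate in $A$, and let
\[
\Phi(x,y)=\Big(\frac{x}{y-y_0},\ \frac{1}{y-y_0}\Big).
\]
The map $\Phi$ is a homeomorphism from the halfplane $y>y_0$ onto the halfplane $y>0$, and it sends segments to segments. It sends $\rho(a,\theta)$ to the segment from $\Phi(a)$ to $(\theta,0)$, without the latter endpoint.

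The points $\Phi(a)$ and $(\theta,0)$ are not in general position, so we perturb them. Write $A=\{a_1,\dots,a_N\}$. For $\eta\ge0$, define
\[
A_\eta=\{\Phi(a_k)+\eta\,(k^2,k):1\le k\le N\},\qquad B_\eta=\{(\theta,-\eta\theta^2):\theta\in\Theta\}.
\]
We place $B_\eta$ on this parabola so that a segment between two of its points cannot cross a segment that has an endpoint in $A_\eta$. Appendix~\ref{app:perturb} proves the next lemma.

\begin{lemma}\label{lem:perturb}
One can compute in polynomial time a rational $\eta>0$ such that $P=A_\eta\cup B_\eta$ is in general position and
\[
\cf(P)=2hr+W\alpha(H).
\]
A horizontal line separates $A_\eta$ from $B_\eta$, and some maximum crossing family of $P$ has only segments that join $A_\eta$ to $B_\eta$.
\end{lemma}

Scaling by a common denominator makes all coordinates integers with polynomially many bits. We can now state the main result.

\begin{theorem}\label{thm:hard}
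Given a set $P$ of integer points in general position and an integer $k$, it is NP-complete to decide whether $\cf(P)\ge k$.
\end{theorem}
\begin{proof}
A crossing family can be verified in polynomial time. For hardness, apply Lemma~\ref{lem:perturb} with $W=1$. By Lemma~\ref{lem:even},
\[
\cf(P)=2hr+\frac{h-|V(G)|}{2}+\alpha(G),
\]
and the claim follows from Lemma~\ref{lem:gj}.
\end{proof}

\section{Hardness of Approximation and Related Problems}\label{sec:approx}

In this section we draw further consequences from the same construction. We begin by increasing $W$.

\begin{theorem}\label{thm:approx}
For every fixed $\epsilon>0$, it is NP-hard to approximate $\cf(P)$ within an additive error of $n^{1-\epsilon}$, where $P$ is a set of $n$ integer points in general position.
\end{theorem}
\begin{proof}
We may assume that $\epsilon<1$. Let $W=(77h^2)^{\lceil1/\epsilon\rceil}$, which is polynomial in $h$. The point set of Lemma~\ref{lem:perturb} has $n=2N=2hW(18h+1)\le38h^2W$ points. Hence
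\[
n^{1-\epsilon}\le 38h^2\,W^{1-\epsilon}<W/2 .
\]
Since $\cf(P)=2hr+W\alpha(H)$, an estimate with this error determines $\alpha(H)$, and therefore $\alpha(G)$.
\end{proof}

A straight-line drawing is \emph{$k$-quasi-planar} if it has no $k$ pairwise crossing edges. A \emph{halving line} of a set of $2k$ points passes through two of the points and has $k-1$ points on each side.

\begin{corollary}\label{cor:variants}
The following statements hold for points in general position.
\begin{enumerate}
\item[(a)] Theorems~\ref{thm:hard} and~\ref{thm:approx} remain true if a line separates the points into equally many red and blue points, and only red--blue segments are allowed.
\item[(b)] Given $k$ and a straight-line drawing of a complete graph, it is coNP-complete to decide whether the drawing is $k$-quasi-planar.
\item[(c)] Given $k$ and a point set, it is NP-complete to decide whether some $2k$ of the points have exactly $k$ halving lines.
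\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) follows from the last sentence of Lemma~\ref{lem:perturb}. The drawing on $P$ is $k$-quasi-planar if and only if $\cf(P)<k$, which gives (b). A set of $2k$ points in general position has exactly $k$ halving lines if and only if it has a crossing family of size $k$~\cite{ps}, which gives (c).
\end{proof}

\section{Conclusion}
We have shown that a maximum crossing family is NP-hard to find, although a perfect one can be found efficiently. Theorem~\ref{thm:approx} does not exclude a PTAS, and it remains open whether the problem is APX-hard. Our coordinates have polynomially many bits but exponential magnitude, so the complexity on a grid of polynomial size is also open. Finally, one may ask whether the problem is fixed-parameter tractable in the number of points that are left unused.

\newpage
\appendix

\section{Details of Section~\ref{sec:sail}}\label{app:sail}

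\noindent\textbf{Proof of Lemma~\ref{lem:sail}:}
Let $z$ have level $j$ and position $p$, and write $L(z)=L(j,p,b_z)$, where $b_z\in\{p,p-8\}$. Let $L=L(i,a,b)$. Put $\lambda=(-2)^i$ and $\mu=(-2)^{j-i}$, so that the tilt of $L$ is $s=\lambda(T+b)$. By Lemma~\ref{lem:cross}, the line of $R_z$ meets $L$ at the ray parameter
\[
\tau=\frac{f_s(Q(i,a))-f_s(Q(j,p))}{s-\lambda\mu(T+b_z)} .
\]
The ray crosses $L$ if $\tau>0$ and misses $L$ if $\tau<0$. Applying~\eqref{eq:cubic} to both points gives $\tau=\lambda^2E/\Delta$, where
\begin{align*}
\Delta&=T+b-\mu(T+b_z),\\
E&=\big(T+b-\mu(T+p)\big)\Big(\big(T+b+\tfrac{\mu}{2}(T+p)\big)^2-256\mu^2\Big)
+(a-b)\Big(\big(\tfrac32T+b+\tfrac a2\big)^2-256\Big).
\end{align*}
We regard $E$ and $\Delta$ as polynomials in $T$, and determine the sign of $\tau$ for large $T$ in three cases.

\smallskip
\noindent
{\bf Case 1 ($i\notin\{j,j-1\}$).} Here $\mu\notin\{1,-2\}$. The leading term of $E$ is $(1-\mu)(1+\mu/2)^2T^3$, and that of $\Delta$ is $(1-\mu)T$. Hence $\tau>0$.

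\smallskip
\noindent
{\bf Case 2 ($i=j$).} Here $\mu=1$, so $\Delta=b-b_z$ and $E=\frac94(a-p)T^2+O(T)$. It suffices to check that $a-p$ and $b-b_z$ are nonzero and to compare their signs.

Suppose that $L$ was constructed for another point of this level, with position $p'$. Then $|p'-p|\ge32$ and $a,b\in[p'-9,p'+2]$. Both differences have the sign of $p'-p$, so $\tau>0$.

Suppose now that $L$ was constructed for $z$. If $z$ is not split, then $(a-p,b-b_z)$ equals $(-1,-2)$ or $(2,1)$. If $z$ is split, then the four guard lines give $(-1,-1)$, $(2,1)$, $(2,3)$ and $(2,5)$, and the line $L(z^*)$ gives $(-4,4)$. Thus $\tau<0$ for $L(z^*)$, and $\tau>0$ for all the other lines.

\smallskip
\noindent
{\bf Case 3 ($i=j-1$).} Here $\mu=-2$, so $\Delta=3T+O(1)$ and
\[
E=(3T+b+2p)\big((b-p)^2-1024\big)+(a-b)\Big(\big(\tfrac32T+b+\tfrac a2\big)^2-256\Big).
\]
Every constructed line has $a\ge b$. If $a>b$, then the leading term of $E$ is $\frac94(a-b)T^2$, and $\tau>0$.

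The lines with $a=b$ are exactly the lines $L(w^*)$ with $w\in Z$. For such a line, $\tau$ has the sign of $(b-p)^2-32^2$, and $b$ differs from the position of $w$ by at most $4$. If $w$ is a parent of $z$, then $|b-p|\le20$ and $\tau<0$. Otherwise, $|b-p|\ge44$ and $\tau>0$.

\smallskip
In every case $E$ and $\Delta$ are nonzero polynomials. The levels are bounded by a polynomial in $|V(G)|$, so their coefficients have polynomially many bits. The same is true of the differences between the tilts of two constructed lines. Remark~\ref{rem:cauchy} gives a value of $T$ at which all these polynomials have the signs of their leading terms. \hfill$\square$

\section{Details of Section~\ref{sec:points}}

\subsection{Choice of the Parameters}\label{app:param}

\noindent\textbf{Proof of Lemma~\ref{lem:param}:}
Write $\Gamma_g=\{f_{\varphi_g}=c_g\}$. A point $u\in A_g$ has $y$-coordinate $-Y-k$ for some $k\le2r$, and hence
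\[
f_s(u)=c_g+(\varphi_g-s)(Y+k).
\]
For $u'\in A_{g'}$ with $g'>g$, the difference $f_s(u')-f_s(u)$ equals $(\varphi_{g'}-\varphi_g)Y$ plus a term that does not depend on $Y$. Choose $Y$ so large that all these differences are positive at $s=\varphi_1$ and at $s=\varphi_{2h}$. They are affine in $s$, so (P2) follows. We also choose $Y$ so that every $q_v$ lies above the line $y=-Y$.

We now fix $Y$ and consider small $\delta>0$. Property (P1) follows from (S1). For (P3), let $u\in A_g$ and $a\in M_v$, and suppose that $\varphi_g<s_v$. By (S3) and Lemma~\ref{lem:cross}, we have $f_{\varphi_g}(u)=c_g<f_{\varphi_g}(q_v)$. By continuity, $f_s(u)<f_s(a)$ holds at $s=\varphi_g-r\delta$ when $\delta$ is small. Since $a$ is higher than $u$, the difference $f_s(a)-f_s(u)$ increases with $s$. The inequality thus holds for all larger $s$. The case $\varphi_g>s_v$ is symmetric.

For (P4), apply Lemma~\ref{lem:cross} to $R_v$ and $R_w$. By (S2), either both inequalities of that lemma are strict, or one of them holds strictly in the opposite direction. Both situations persist when $\delta$ is small.

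Each requirement prescribes the sign of a polynomial of degree at most two in $Y$ or in $\delta$, and there are polynomially many requirements. Applying Remark~\ref{rem:cauchy} first to $Y$ and then to $\delta$ completes the proof. \hfill$\square$

\subsection{Perturbation to General Position}\label{app:perturb}

\noindent\textbf{Proof of Lemma~\ref{lem:perturb}:}
The orientation determinant of three points of $A_\eta\cup B_\eta$ is a polynomial in $\eta$ of degree at most two. We first check that it is never the zero polynomial.
\begin{itemize}
\item Three points of $B_\eta$ lie on a parabola, so they are not collinear for $\eta>0$.
\item Two points of $B_\eta$ and one point of $A_\eta$ are not collinear at $\eta=0$.
\item In the two remaining cases, the coefficient of $\eta^2$ is the orientation determinant of the three displacement vectors. Three vectors of the form $(k^2,k)$ are not collinear. The line through $(k^2,k)$ and $(l^2,l)$ meets the $y$-axis at height $kl/(k+l)>0$, so it does not contain $(0,-\theta^2)$.
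\end{itemize}
By Remark~\ref{rem:cauchy}, we can compute $\eta_0>0$ such that no determinant vanishes on $(0,\eta_0]$. For all $\eta$ in this interval, the points are in general position and the same pairs of segments cross. It therefore suffices to determine the crossing families when $\eta>0$ is arbitrarily small. We also take $\eta_0$ small enough that the line $y=\frac12\min_k y(\Phi(a_k))$ separates the two sets; here $y(\cdot)$ denotes the $y$-coordinate.

Consider the rays of Lemma~\ref{lem:lower}. Their images under $\Phi$ give pairwise crossing segments between $A_0$ and $B_0$, and crossings persist under small perturbations. Hence $P$ has a crossing family of size $2hr+W\alpha(H)$ in which every segment joins $A_\eta$ to $B_\eta$.

For the upper bound, let $C$ be any crossing family of $P$. By general position, its segments have distinct endpoints. Let $U$ be the convex region $\{y\le-\eta x^2\}$. For small $\eta$, every point of $A_\eta$ lies strictly above the tangent to $U$ at every point of $B_\eta$. A segment from $A_\eta$ to $B_\eta$ thus meets $U$ only at its endpoint, and a segment within $A_\eta$ misses $U$. A segment within $B_\eta$ is contained in $U$. Consequently, if $C$ has a segment within $B_\eta$, then all its segments are within $B_\eta$, and $|C|\le N/2\le2hr$.

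Otherwise, every segment of $C$ has an endpoint in $A_\eta$. The segments pairwise cross for all small $\eta>0$, so the corresponding closed segments pairwise intersect at $\eta=0$. Each of them meets the $x$-axis only at its endpoint in $B_0$, if it has one, and these endpoints are distinct. All intersections therefore lie above the $x$-axis. Applying $\Phi^{-1}$ gives an admissible family of size $|C|$, and Lemma~\ref{lem:upper} yields $|C|\le2hr+W\alpha(H)$. \hfill$\square$

\end{document}
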